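\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{Maxima of the $Q$-index: forbidden paths and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q(G)$ be the largest signless Laplacian eigenvalue of a graph $G$. Let $S_{n,k}=K_k\vee\overline K_{n-k}$, and let $S_{n,k}^+$ be $S_{n,k}$ with one more edge. We prove the following for $k\ge1$ and every graph $G$ of order $n$:\medskip

\emph{(i)} if $n\ge16k+16$ and $q(G)\ge q(S_{n,k})$, then $G$ contains all trees of order $2k+2$, unless $G=S_{n,k}$;

\emph{(ii)} if $n\ge16k+24$ and $q(G)\ge q(S_{n,k}^+)$, then $G$ contains all trees of order $2k+3$, unless $G=S_{n,k}^+$.\medskip

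Nikiforov and Yuan proved this for paths when $n\ge7k^2$; for all trees it was known when $n\ge2816k^2(k+1)^2$. For paths we find the exact thresholds, $(5k+4)/2$ and $(5k+7)/2$, and the extremal graphs of every order. The same thresholds suffice for trees with many leaves. Our main tool is an extension of the Erd\H{o}s--S\'os theorem to partial embeddings.
\end{abstract}

\section{Introduction}

The $Q$-index $q(G)$ is the spectral radius of the signless Laplacian $Q(G)$ of a graph $G$. We study how large it can be when $G$ has order $n$ and does not contain a given tree, particularly when $n$ is comparable to the order of the tree.

Write $P_t$ for the path of order $t$. Set $S_{n,k}=K_k\vee\overline K_{n-k}$, and let $S_{n,k}^+$ be $S_{n,k}$ with one more edge. Our starting point is a theorem of Nikiforov and Yuan \cite{NY}.

\begin{theorem}\label{tNY}
Let $k\ge1$, and let $G$ be a graph of order $n\ge7k^2$.

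\emph{(i)} If $q(G)\ge q(S_{n,k})$, then $P_{2k+2}\subset G$ or $G=S_{n,k}$.

\emph{(ii)} If $q(G)\ge q(S_{n,k}^+)$, then $P_{2k+3}\subset G$ or $G=S_{n,k}^+$.
\end{theorem}

This result has been developed in two directions. First, Ai, Lei, Ning and Shi \cite{ALNS} reduced the problem for paths, at every order, to a comparison of the graphs
\[
L_{n,t,s}=K_s\vee\left(K_{t-2s-1}\cup\overline K_{n-t+s+1}\right).
\]

\begin{theorem}\label{tALNS}
Let $n\ge t\ge4$. If $G$ has maximum $Q$-index among the connected graphs of order $n$ with no $P_t$, then $G=L_{n,t,s}$ for some $1\le s\le\lfloor t/2\rfloor-1$.
\end{theorem}

Second, paths can be replaced by arbitrary trees. Following the work of Cioab\u{a}, Desai and Tait \cite{CDT} on the adjacency matrix, Chen, Li and Zhang \cite{CLZ} extended Theorem \ref{tNY} to all trees when $n\ge256000k^8$. For $k\ge2$, the case $\alpha=1/2$ of a theorem of Chen, Li, Li, Yu and Zhang \cite{CLLYZ} lowers this to $n\ge2816k^2(k+1)^2$.

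Our main result gives all trees under a linear bound on $n$.

\begin{theorem}\label{mt}
Let $k\ge1$, and let $G$ be a graph of order $n$.

\emph{(i)} If $n\ge16k+16$ and $q(G)\ge q(S_{n,k})$, then $G$ contains all trees of order $2k+2$, unless $G=S_{n,k}$.

\emph{(ii)} If $n\ge16k+24$ and $q(G)\ge q(S_{n,k}^+)$, then $G$ contains all trees of order $2k+3$, unless $G=S_{n,k}^+$.
\end{theorem}

A linear bound is necessary. Indeed, comparing the graphs in Theorem \ref{tALNS}, we obtain the exact range of Theorem \ref{tNY}, together with the extremal graphs outside that range.

\begin{theorem}\label{tP}
Let $k\ge1$, and let $G$ be a graph of order $n$.

\emph{(i)} If $n\ge(5k+4)/2$ and $q(G)\ge q(S_{n,k})$, then $P_{2k+2}\subset G$ or $G=S_{n,k}$.

\emph{(ii)} If $n\ge(5k+7)/2$ and $q(G)\ge q(S_{n,k}^+)$, then $P_{2k+3}\subset G$ or $G=S_{n,k}^+$.

\emph{(iii)} Let $t\in\{2k+2,2k+3\}$ and $t\le n<(5t-2)/4$. If $q(G)\ge2t-4$, then $P_t\subset G$, unless $K_{t-1}$ is a component of $G$, or $t=2k+2$, $n=(5k+3)/2$ and $G=S_{n,k}$.
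\end{theorem}

Clause \emph{(iii)} covers precisely the orders $n\ge t$ omitted from \emph{(i)} and \emph{(ii)}. For even $t$, the transition occurs at the point found by Yu \cite{Yu} for matchings. The same thresholds suffice for trees with many leaves.

\begin{theorem}\label{tL}
Let $k\ge1$, and let $T$ be a tree of order $t=2k+2$ with at least $k+1$ leaves, or of order $t=2k+3$ with at least $k+3$ leaves. If $G$ has order $n\ge t$, $q(G)>2t-4$ and $q(G)\ge q(S_{n,k})$, then $T\subset G$ or $G=S_{n,k}$.
\end{theorem}

For example, let $T$ be obtained by attaching a pendant edge to each vertex of a tree of order $k+1$. Then $T\nsubseteq S_{n,k}$, and so for every $n\ge2k+2$ the maximum $Q$-index of a graph of order $n$ with no $T$ is exactly $\max\{4k,q(S_{n,k})\}$.

The Erd\H{o}s--S\'os theorem says that a graph of average degree greater than $t-2$ contains every tree of order $t$. It was proved in 2026 by GPT-6 Astra, by counting vertex orderings; see Riordan and Scott \cite{RS} and Wood \cite{Wo}. We adapt that argument to partial embeddings. One consequence is that the smallest degrees may be left out of the average, one for each leaf of the tree.

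\begin{theorem}\label{tD}
Let $T$ be a tree of order $t\ge4$ with at least $l$ leaves, and let $k=\lfloor t/2\rfloor-1$. If $G$ has order $n$ and $T\nsubseteq G$, then every $X\subset V(G)$ satisfies
\[
\sum_{v\in X}d(v)\le(t-2)|X|+k\max\{0,\,n-|X|-l\}.
\]
\end{theorem}

Section 2 contains the proofs of Theorems \ref{tD}, \ref{mt}, \ref{tP} and \ref{tL}, in this order. Section 3 states what remains open.

\section{Proofs}

For a vertex $v$ and a set $W$ of vertices of a graph $G$, we write:

- $\Gamma(v)$ for the neighborhood of $v$, $d(v)=|\Gamma(v)|$, and $d_W(v)=|\Gamma(v)\cap W|$;

- $\overline\Gamma(v)$ and $\overline d(v)$ for the neighborhood and the degree of $v$ in the complement of $G$;

- $e(W)$ for the number of edges of $G[W]$.

\subsection{Partial copies and the proof of Theorem \ref{tD}}

Let $T$ be a tree with color classes $A$ and $B$, rooted at $r\in A$. For a vertex $p$ and a set $C$ of its children, let $T(p,C)$ be the subtree consisting of $p$, the vertices of $C$, and their descendants. If $C$ contains all children of $p$, we write $T_p$ for this subtree.

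Let $H$ be a graph, and suppose that a set $F_z\subset V(H)$ is given for each vertex $z\ne r$ of $T$. A \emph{partial copy of $T(p,C)$ at $v$} is an embedding $\varphi$ into $H$ of a subtree $T_0\subset T(p,C)$ containing $p$, such that:

- $\varphi(p)=v$;

- if a vertex $z$ of $T(p,C)$ is not in $T_0$ but its parent is, then $\varphi$ maps the parent into $F_z$.

In our applications, $F_z$ will consist of vertices from which the branch $T_z$ can be completed outside $H$.

\begin{lemma}\label{count}
If $H$ contains no partial copy of $T=T_r$, then every $X\subset V(H)$ satisfies
\[
\sum_{v\in X}\left(d_H(v)+1\right)\le\sum_{z\in B}|X\setminus F_z|+\sum_{z\in A\setminus\{r\}}|V(H)\setminus F_z|.
\]
\end{lemma}

If $X=V(H)$ and all $F_z$ are empty, this is the Erd\H{o}s--S\'os theorem. The two rearrangements of orderings used below come from its proof, and the separate treatment of the color classes follows its extension to antidirected trees \cite{RS,SSW}. Our addition is the sets $F_z$.\medskip

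\begin{proof}
Let $h=|V(H)|$. Set $V_p=X$ for $p\in A$, and $V_p=V(H)$ for $p\in B$. A \emph{$p$-state at $v$} is an ordering $(v_1,\ldots,v_h)$ of $V(H)$ with $v_1=v$, together with an index $i$ such that $v_1v_i\in E(H)$. We also require that $v_1\in X$ if $p\in A$, and that $v_i\in X$ if $p\in B$.

Let $\alpha(p,C,v)$ count the $p$-states at $v$ for which $\{v_1,\ldots,v_{i-1}\}$ contains no partial copy of $T(p,C)$ at $v$. Note that $\alpha(p,\varnothing,v)=0$. Let $\alpha(p)=\sum_v\alpha(p,C,v)$, where $C$ is the set of all children of $p$. For a child $z$ of $p$, let $\beta(z,v)$ count the $p$-states at $v$ for which $\{v_2,\ldots,v_i\}$ contains no partial copy of $T_z$ at $v_i$. Interchanging $v_1$ and $v_i$ shows that
\begin{equation}\label{swap}
\sum_v\beta(z,v)=\alpha(z).
\end{equation}

We claim that for every child $z\notin C$ of $p$,
\begin{equation}\label{glue}
\alpha(p,C\cup\{z\},v)\le\alpha(p,C,v)+\beta(z,v)+(h-1)!,
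\end{equation}
and that the last term can be omitted in each of the following cases:

(a) $v\notin V_p\setminus F_z$;

(b) $H$ has no partial copy of $T(p,C\cup\{z\})$ at $v$.

If $v\notin V_p$, there are no states. If $v\in F_z$, every partial copy of $T(p,C)$ at $v$ is also one of $T(p,C\cup\{z\})$. This settles (a).

In general, consider the states counted by $\alpha(p,C\cup\{z\},v)$ but not by $\alpha(p,C,v)$. Discard those for which $\{v_1,\ldots,v_i\}$ contains a partial copy of $T(p,C\cup\{z\})$ at $v$. At most one state is discarded for each of the $(h-1)!$ orderings, and none in case (b).

For a remaining state, let $g<i$ be the least index such that $\{v_1,\ldots,v_g\}$ contains a partial copy of $T(p,C)$ at $v$. Since the state was not discarded, $\{v_{g+1},\ldots,v_i\}$ contains no partial copy of $T_z$ at $v_i$. Hence the ordering
\[
(v_1,\;v_{g+1},\ldots,v_i,\;v_2,\ldots,v_g,\;v_{i+1},\ldots,v_h),
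\]
with index $i-g+1$, is counted by $\beta(z,v)$. This map is injective: $v_2,\ldots,v_g$ is the shortest, possibly empty, segment directly after the new index that together with $v$ contains a partial copy of $T(p,C)$ at $v$. The claim follows.

Adding the children of $p$ one at a time and summing over $v$, we get from (\ref{swap}), (\ref{glue}) and (a) that
\begin{equation}\label{rec}
\alpha(p)\le\sum_{z\text{ child of }p}\left(\alpha(z)+(h-1)!\,|V_p\setminus F_z|\right).
\end{equation}
For $p=r$ and each $v\in X$, there is a first child $z$ whose addition leaves no partial copy at $v$. Then $v\notin F_z$, and (b) applies. So for $p=r$ we may subtract $(h-1)!\,|X|$ from the right side of (\ref{rec}). Finally, $\alpha(r)$ counts all $r$-states, so $\alpha(r)=(h-1)!\sum_{v\in X}d_H(v)$. Summing (\ref{rec}) over all $p$ completes the proof.
\end{proof}

From now on, $T$ has order
\[
t=2k+2+\varepsilon,\qquad k\ge1,\quad\varepsilon\in\{0,1\}.
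\]
We take $|A|\le|B|$, so that $|A|\le k+1$. The degrees in $A$ sum to $t-1>|A|$, so we may choose a root $r\in A$ that is not a leaf.\medskip

\begin{proof}[Proof of Theorem \ref{tD}]
Choose $Y\subset V(G)\setminus X$ of size $\min\{l,n-|X|\}$, and let $H=G-Y$. Assign distinct leaves of $T$ to the vertices of $Y$. If $z$ is assigned to $y$, set $F_z=\Gamma(y)\setminus Y$, and let all other $F_z$ be empty. A partial copy of $T$ would extend through $Y$ to a copy of $T$ in $G$. Thus Lemma \ref{count} gives
\[
\sum_{v\in X}d_H(v)\le(|B|-1)|X|+(|A|-1)(n-|Y|)-\sum_{y\in Y}d_X(y).
\]
Therefore $\sum_{v\in X}d(v)\le(t-2)|X|+(|A|-1)(n-|X|-|Y|)$, as required.
\end{proof}

\subsection{Some auxiliary results}

In this subsection $G$ has order $n\ge t$, and $N=n-k-1$. Recall that $q(S_{n,k})\ge n$ is the larger root of $f(q)=q^2-(n+2k-2)q+2k(k-1)$; see \cite{NY}. With $\mu=q-n+2$ we have
\begin{equation}\label{poly}
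f(q)=q\mu-2k(N+\mu)=q(\mu-2k)+2k(k-1).
\end{equation}

\begin{proposition}\label{eig}
Let $0<\mu\le q(G)-n+2$, and let $(x_v)$ be a nonnegative eigenvector to $q(G)$ with $\sum_vx_v=\mu$. Then $\sum_vx_vd(v)=q(G)\mu/2$, and every vertex $v$ satisfies
\begin{equation}\label{non}
\sum_{u\in\overline\Gamma(v)}(x_v+x_u)\le\mu(1-x_v).
\end{equation}
In particular, $x_v\le\mu/(\mu+\overline d(v))\le1$.
\end{proposition}

\begin{proof}
The first assertion is the sum of the eigenequations $q(G)x_v=\sum_{u\in\Gamma(v)}(x_v+x_u)$. For the second, subtract the eigenequation at $v$ from $\sum_{u\ne v}(x_v+x_u)=(n-2)x_v+\mu$.
\end{proof}

To compare degree sums in $G$ with those in $S_{n,k}$, set
\[
\Psi(X)=\sum_{v\in X}(d(v)-k)-kN.
\]
If $T\nsubseteq G$, then Theorem \ref{tD} with $l=0$ gives
\begin{equation}\label{crude}
\Psi(X)\le k(k+1)+\varepsilon|X|.
\end{equation}

\begin{proposition}\label{peel}
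Suppose that $T\nsubseteq G$, that $|X|=k+y$ with $y\ge1$, and that all vertices of $X$ have degree at least $t-1$. Then $\Psi(X)\le2ky$.
\end{proposition}

\begin{proof}
If $y\ge k+2$, then (\ref{crude}) gives $\Psi(X)\le k(k+2)+y\le2ky$. So let $y\le k+1$ and $Y=V(G)\setminus X$. In the bipartite graph between $X$ and $Y$, repeatedly delete a vertex of $X$ of current degree at most $k-1$, or a vertex of $Y$ of current degree at most $k$, until only $k$ vertices of $X$ remain.

Suppose that the process gets stuck earlier. Since $|A|\le k+1$ and $B$ has at most $|A|-1\le k$ non-leaves, we can greedily embed $T$ minus its leaves in $B$ into the remaining graph, with $A$ mapped to $X$. The missing leaves can be added in $G$, as their parents have degree at least $t-1$. This is a contradiction.

Hence there are at most $(k-1)y+k|Y|$ edges between $X$ and $Y$. Together with $2e(X)\le(k+y)(k+y-1)$, this gives $\Psi(X)\le y(y+k-2)\le2ky$.
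\end{proof}

The next lemma is the central step. It shows that if nearly $k$ vertices are nearly dominating, then the rest of the graph is sparse.

\begin{lemma}\label{key}
Suppose that $T\nsubseteq G$. Let $U$ be a set of $m$ vertices of degree at least $t-1$, where $1\le m\le k$. Let $W=V(G)\setminus U$, and suppose that $w=|W|>15m$. Let $M_1$ be twice the number of nonedges within $U$, let $M_2$ be the number of nonedges between $U$ and $W$, and set
\[
j=k-m,\qquad\lambda=\frac{M_1}m+\frac{8M_2}w.
\]
Then every $X\subset W$ satisfies
\[
\sum_{v\in X}d_W(v)\le\frac76(j+\lambda)w+\frac43\left((j+\lambda+\varepsilon)|X|+2M_2\right).
\]
\end{lemma}

\begin{proof}
We first divide $T$ into blocks. Working upwards from the leaves, color a vertex black if it has a white child, and white otherwise. No two white vertices are adjacent. For each black vertex $z$, choose a white child $z'$. For each unchosen white vertex that has children, pick one of its children $z$, necessarily black, and denote the white vertex by $z''$.

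The \emph{block} of $z$ consists of $z$, $z'$ and, if defined, $z''$. The blocks are disjoint subtrees. The vertices in no block are leaves with black parents, which we call \emph{spare}. Deleting the spare leaves and contracting the blocks gives a tree $T^*$ on the black vertices.

Next, assign to each $u\in U$ two vertices $u',u''\in W$, uniformly at random subject to all $2m$ vertices being distinct. Let $W'$ be the rest of $W$. Call $(u,v)\in U\times U$ \emph{good} if $u$ and $v$ are equal or adjacent, and each of them is adjacent to each of $u',u'',v',v''$. By the union bound, the expected number of pairs that are not good is at most $M_1+8mM_2/w=m\lambda$. So if $\gamma$ is the number of good pairs and $s=\lceil\gamma/m\rceil$, then
\begin{equation}\label{Es}
s\le m\qquad\text{and}\qquad\mathbb E(k-s)\le j+\lambda.
\end{equation}

Let $R$ be the graph whose vertices are the $u$ with $(u,u)$ good, and whose edges are the good pairs of distinct vertices. If $s\ge1$, its average degree is $\gamma/|V(R)|-1>s-2$. By the Erd\H{o}s--S\'os theorem, $R$ contains every forest of order at most $s$.

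If $\psi$ were an embedding of $T^*$ into $R$, we could map $z,z',z''$ to $\psi(z),\psi(z)',\psi(z)''$ and add the spare leaves greedily, obtaining $T\subset G$. So there are more than $s$ black vertices. Let $Z$ consist of $s$ black vertices farthest from $r$. Then $r\notin Z$, and $Z$ contains all black descendants of its members. Fix an embedding $\psi$ of $T^*[Z]$ into $R$, and set
\[
F_z=F_{z'}=\Gamma(\psi(z))\cap W'\qquad(z\in Z).
\]
Let all other sets $F_z$ be empty.

We claim that $G[W']$ contains no partial copy of $T$. Suppose that there is one, defined on $T_0$. Every black vertex outside $T_0$ then belongs to $Z$. Extend the embedding as follows:

- if $z\notin T_0$ is black, map $z$ to $\psi(z)$ and $z'$ to $\psi(z)'$, and if $z''$ is defined and not in $T_0$, map it to $\psi(z)''$;

- if $z\in T_0$ is black and $z'\notin T_0$, then $z\in Z$, and we map $z'$ to $\psi(z)$.

The resulting map is injective and is defined everywhere except at some spare leaves. Edges leaving $T_0$ are preserved by the choice of the sets $F_z$. An edge between two newly mapped vertices has a black end, and it lies within a block or joins two blocks adjacent in $T^*[Z]$. Hence it is preserved by the definition of a good pair. Finally, an unmapped spare leaf $z$ has $F_z=\varnothing$, so its parent lies outside $T_0$ and is mapped to $U$. These leaves can be added greedily. Thus $T\subset G$, and this contradiction proves the claim.

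For each $z\in Z$, one of $z,z'$ lies in $B$ and the other in $A\setminus\{r\}$. With $X'=X\cap W'$, Lemma \ref{count} therefore gives
\begin{align*}
\sum_{v\in X'}d_{W'}(v)&\le(|B|-1-s)|X'|+(|A|-1-s)|W'|+2M_2\\
&\le(k-s+\varepsilon)|X|+(k-s)(w-2m)+2M_2,
\end{align*}
where we used $|A|\le k+1$ and $|X'|\le|W'|$. Two given vertices of $W$ both lie in $W'$ with probability
\[
\rho=\frac{(w-2m)(w-2m-1)}{w(w-1)}.
\]
Since $w-1\ge15m$, we have $\rho\ge(13/15)^2>3/4$ and $(w-2m)/\rho\le15w/13<7w/6$. Taking expectations, using (\ref{Es}), and dividing by $\rho$ completes the proof.
\end{proof}

For trees of odd order we also need a lemma of Cioab\u{a}, Desai and Tait \cite{CDT}.

\begin{lemma}\label{two}
If $H$ is a graph of order $2k+2$ with at least two edges, then $\overline K_k\vee H$ contains every tree of order $2k+3$.
\end{lemma}

\subsection{Proof of Theorem \ref{mt}}

\begin{proof}
We treat both clauses together until the last step. Suppose that $n\ge8t$, $T\nsubseteq G$ and $q(G)\ge q(S_{n,k})$. Set $\mu=q(S_{n,k})-n+2$; by (\ref{poly}), $0<\mu\le2k$. Take the eigenvector of Proposition \ref{eig}, and label the vertices so that $x_1\ge\cdots\ge x_n$. Let
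\[
X_\tau=\{v:x_v>\tau\},\qquad J=\sum_{i=1}^k(1-x_i),\qquad\theta=x_{k+1}.
\]
By Proposition \ref{eig} and (\ref{poly}),
\[
\int_0^1\Psi(X_\tau)\,d\tau=\sum_vx_v(d(v)-k)-kN\ge0.
\]
Since $\Psi(X)\le(|X|-k)N$, the integral over $[\theta,1]$ is at most $-JN$. Hence
\begin{equation}\label{top}
JN\le\int_0^\theta\Psi(X_\tau)\,d\tau.
\end{equation}

We next shorten the interval of integration. Let $\eta=\min\{\theta,\,2k/(n-3k)\}$. As $n>16k$,
\begin{equation}\label{eta}
\eta\le2/13\qquad\text{and}\qquad\eta n\le5k/2.
\end{equation}
By Proposition \ref{eig}, a vertex with $x_v>2k/(n-3k)$ has degree at least $5k\ge t-1$. Let $D=\sum_{i\le k}\overline d(i)$. If $\eta\le\tau<\theta$, then $X_\tau=\{1,\ldots,k+y\}$ with $y\ge1$, and Proposition \ref{peel} gives
\[
\Psi(X_\tau)\ge4ky-D\ge2\Psi(X_\tau)-D.
\]
So $\Psi(X_\tau)\le D$. By (\ref{non}), the integral over $[\eta,\theta]$ is therefore at most
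\[
\theta D\le\sum_{i\le k}x_i\overline d(i)\le\mu J\le2kJ.
\]
Since $N-2k\ge13k$, inequality (\ref{top}) yields
\begin{equation}\label{low}
13kJ\le\int_0^\eta\Psi(X_\tau)\,d\tau.
\end{equation}
In particular, (\ref{crude}) gives $13kJ\le\frac2{13}k(k+1)+2k$, that is,
\begin{equation}\label{J}
J\le(2k+28)/169.
\end{equation}

Now let
\[
U=\{i\le k:x_i\ge3/4\},\qquad J_1=\sum_{i\in U}(1-x_i),
\]
and adopt the notation of Lemma \ref{key}. We have $J\ge J_1+j/4$. If $j\ge1$, then (\ref{J}) gives $169j\le8k+112\le8k+112j$. Thus in all cases $j\le k/7$ and $m\ge6k/7$. The vertices of $U$ have degree at least $t-1$, and $w>15k$, so Lemma \ref{key} applies.

Summing (\ref{non}) over $U$, we get $\frac34(2M_1+M_2)\le2kJ_1$. Consequently
\begin{equation}\label{M}
2M_1+M_2\le\frac83kJ_1\qquad\text{and}\qquad\lambda\le\frac7{12k}(2M_1+M_2)\le\frac{14}9J_1.
\end{equation}
For $\tau<\eta$ we have $U\subset X_\tau$; write $Y_\tau=X_\tau\setminus U$. Since $N=w-j-1$,
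\begin{equation}\label{split}
\Psi(X_\tau)\le\sum_{v\in Y_\tau}d_W(v)-j(w+|Y_\tau|)+j(j+1).
\end{equation}
Lemma \ref{key} and the inequality $j(j+1)\le kj$ now give
\[
\Psi(X_\tau)\le\frac{j+7\lambda}6\,w+\frac{j+4\lambda+4\varepsilon}3\,|Y_\tau|+\frac83M_2+kj.
\]
Also, by (\ref{eta}) and (\ref{J}),
\[
\int_0^\eta|Y_\tau|\,d\tau\le\sum_{i>k}x_i+j\eta\le k+J+j\eta\le\left(1+\frac{30}{169}+\frac2{91}\right)k\le\frac65k.
\]
Substituting these bounds in (\ref{low}), and using (\ref{eta}) and (\ref{M}), we obtain
\begin{align*}
13k\left(J_1+\frac j4\right)&\le\left(\frac5{12}+\frac25+\frac2{13}\right)kj+\left(\frac{35}{12}+\frac85\right)k\lambda+\frac{16}{39}M_2+\frac85\varepsilon k\\
&\le kj+9kJ_1+\frac85\varepsilon k.
\end{align*}
Thus $4J_1+9j/4\le8\varepsilon/5$. As $j$ is an integer,
\[
j=0\qquad\text{and}\qquad J=J_1\le2\varepsilon/5.
\]

\emph{Clause (i).} Here $\varepsilon=0$, so (\ref{M}) gives $M_1=M_2=0$. Lemma \ref{key} with $X=W$ shows that $W$ is independent. Hence $G=S_{n,k}$.\medskip

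\emph{Clause (ii).} Here $\varepsilon=1$, so (\ref{M}) gives $\lambda\le1$ and $M_2\le2k$. Let $W_1$ be the set of vertices of $W$ with a nonneighbor in $U$. Then $|W_1|\le M_2$ and $|W\setminus W_1|\ge2k+2$, so $e(W\setminus W_1)\le1$ by Lemma \ref{two}. Lemma \ref{key} with $X=W_1$ gives
\[
e(W)\le1+\frac76\lambda w+\frac{16}3M_2=1+\frac{7w}{6k}M_1+\frac{44}3M_2.
\]
By (\ref{split}), $\Psi(X_\tau)\le2e(W)$ for $\tau<\eta$. Hence (\ref{M}), (\ref{low}) and (\ref{eta}) imply that
\[
\frac{39}8(2M_1+M_2)\le13kJ\le2\eta\,e(W)\le\frac4{13}+\frac{35}6M_1+\frac{176}{39}M_2.
\]
Both $\frac{39}4-\frac{35}6$ and $\frac{39}8-\frac{176}{39}$ exceed $\frac4{13}$, so the integers $M_1$ and $M_2$ are zero. Therefore $e(W)\le1$ and $G\subset S_{n,k}^+$. Since $q(G)\ge q(S_{n,k}^+)$, we conclude that $G=S_{n,k}^+$.
\end{proof}

\subsection{Proof of Theorem \ref{tP}}

\begin{proof}
Let $n\ge t$. Note that $L_{n,t,k}$ is $S_{n,k}$ if $\varepsilon=0$, and $S_{n,k}^+$ if $\varepsilon=1$. For $1\le s\le k$ and $z\ge2t-4$, set
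\[
c=t-2s-1,\qquad a_s=\frac s{z-2t+4+3s},\qquad b_s=\frac s{z-s},
\]
\[
g_s(z)=n-2+s+ca_s+(n-s-c)b_s-z.
\]
Let $\mathbf y$ have entries $1$, $a_s$ and $b_s$ on the three parts of $L_{n,t,s}$, in the order of its definition. Then $Q\mathbf y-z\mathbf y$ equals $g_s(z)$ on $K_s$ and vanishes elsewhere. Taking the inner product with a positive eigenvector, we see that $q(L_{n,t,s})-z$ has the sign of $g_s(z)$. Direct substitution gives
\[
g_k(2t-4)=\begin{cases}
\dfrac23(2n-5k-3),&\varepsilon=0,\\[8pt]
\dfrac{2k+1}{3k+2}(2n-5k-6)-\dfrac13,&\varepsilon=1.
\end{cases}
\]
Thus $q(L_{n,t,k})>2t-4$ in clauses \emph{(i)} and \emph{(ii)}. In clause \emph{(iii)} we have $q(L_{n,t,k})\le2t-4$, with equality only when $\varepsilon=0$ and $n=(5k+3)/2$.

We claim that
\begin{equation}\label{cmp}
q(L_{n,t,s})<z:=\max\{2t-4,\,q(L_{n,t,k})\}\qquad(1\le s<k).
\end{equation}
Put $j=k-s$, so that $c=2j+1+\varepsilon$. Since $g_k(z)\le0$, $a_k\ge b_k>b_s$ and $n-s-c>0$,
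\[
g_s(z)\le g_s(z)-g_k(z)<ca_s-j-(c-j)b_k.
\]
As $a_s\le1/3$, the right side is nonpositive when $c\le3j$. Otherwise $j=\varepsilon=1$ and $c=4$, and we need $4a_s\le1+3b_k$. This is clear if $b_k\ge1/9$. If $b_k<1/9$, then $z>10k$ and $a_s=(k-1)/(z-k-5)\le1/4$. This proves (\ref{cmp}).

Now let $P_t\nsubseteq G$. In all three clauses the hypothesis says that $q(G)\ge z$. Let $G_0$ be a component with $q(G_0)=q(G)$, of order $n_0$. If $n_0<t$, then $G_0=K_{t-1}$ and $z=2t-4$, which is possible only in clause \emph{(iii)}.

If $n_0\ge t$, apply Theorem \ref{tALNS} and (\ref{cmp}) at order $n_0$. Since $q(G_0)\ge z$, the only connected graph of that order with no $P_t$ and with maximum $Q$-index is $L_{n_0,t,k}$. Hence
\[
q(L_{n_0,t,k})\ge q(G_0)\ge q(L_{n,t,k}).
\]
This forces $n_0=n$ and $G=L_{n,t,k}$, and all three clauses follow.
\end{proof}

\subsection{Proof of Theorem \ref{tL}}

\begin{proof}
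Suppose that $T\nsubseteq G$. Set $q=q(G)$, $\mu=q-n+2$ and $l=k+1+2\varepsilon$, and take the eigenvector of Proposition \ref{eig}. Let $\sigma(m)$ be the sum of the $m$ largest degrees of $G$, and extend $\sigma$ by linear interpolation to a concave function on $[0,n]$. Theorem \ref{tD} gives
\begin{equation}\label{sig}
\sigma(z)\le(t-2)z+k\max\{0,n-z-l\}
\end{equation}
for integers $z$. Both sides are linear between consecutive integers, so (\ref{sig}) holds throughout $[0,n]$.

Since $0\le x_v\le1$ and $\sum_vx_v=\mu$, we have $q\mu/2=\sum_vx_vd(v)\le\sigma(\mu)$. As $q>2t-4$, it follows from (\ref{sig}) that $\mu<n-l$ and
\[
q\mu/2\le k(N+\mu)+\varepsilon(\mu-2k).
\]
In view of (\ref{poly}) and $q\ge q(S_{n,k})$, this gives
\[
0\le f(q)=q(\mu-2k)+2k(k-1)\le2\varepsilon(\mu-2k).
\]
If $\varepsilon=1$, these inequalities force $\mu=2k$ and $k=1$. Then $T=K_{1,4}$, so $q\le2\Delta(G)\le6=2t-4$, a contradiction.

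Thus $\varepsilon=0$ and $f(q)=0$. By (\ref{sig}), the concave function $\sigma(z)-kz$ is at most $kN$ on $[0,n-l]$, and it attains $kN$ at the interior point $\mu$. So $kN$ is its maximum on $[0,n]$, and
\[
\sum_v\max\{0,d(v)-k\}=kN=\sum_vx_v(d(v)-k).
\]
Hence every vertex of degree greater than $k$ has $x_v=1$, and so has degree $n-1$ by Proposition \ref{eig}. The first equality shows that there are exactly $k$ such vertices. Therefore $G=S_{n,k}$.
\end{proof}

\section{Concluding remarks}

Theorems \ref{mt} and \ref{tP} show that the threshold for all trees of order $t$ lies between $(5t-2)/4$ and $8t$. We have proved that the smaller value suffices for paths and for the trees of Theorem \ref{tL}, but not for the remaining trees. We expect that it always suffices.

\begin{conjecture}
Let $k\ge1$, and let $G$ be a graph of order $n\ge2k+2$.

\emph{(i)} If $q(G)>\max\{4k,\,q(S_{n,k})\}$, then $G$ contains all trees of order $2k+2$.

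\emph{(ii)} If $q(G)>\max\{4k+2,\,q(S_{n,k}^+)\}$, then $G$ contains all trees of order $2k+3$.
\end{conjecture}

By the proof of Theorem \ref{tL}, clause \emph{(i)} would follow if the inequality of Theorem \ref{tD} held with $l=k+1$ for every tree of order $2k+2$, regardless of its number of leaves.

\end{document}
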